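\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Non-degenerate rogue waves from a single small hump: a proof of excitation and a selection rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of two- and three-component nonlinear Schr\"odinger equations indicate that a plane wave carrying one small hump breaks into rogue waves with different eigenvalues. We prove such excitation for any number $N$ of components, under an explicit condition on the instability spectrum of the background. As a sech or Gaussian hump becomes wide and weak, the solution converges to exact rational rogue waves around points that we locate. The first waves to appear have eigenvalues with the largest imaginary part. For two components of amplitude $a$ and wavenumbers $\pm\beta$, this gives one type of rogue wave for $\beta<\beta_-\approx0.455a$ and a non-degenerate pair for $\beta>\beta_+\approx0.569a$. For every $N$, the background can be adjusted so that one hump excites all $N$ types together. The proof uses Darboux transformations that filter the growing wave packets out of the initial condition.
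\end{abstract}
\maketitle

\section{Introduction}
The Peregrine solution \cite{Peregrine} of the nonlinear Schr\"odinger equation (NLSE) is the standard model of a rogue wave (RW). Its vector counterparts are more varied. Each is attached to a branch of long-wave modulation instability (MI) \cite{Baronio,LZYG}, and the focusing $N$-component NLSE has $N$ such branches. Exact solutions that combine RWs with equal or different eigenvalues are known in great generality \cite{LGZ,LZ,ZLY,ZHFW}.

Much less is known about RWs that grow from simple initial conditions. Liu, Chen, Yao and Akhmediev \cite{LCYA} found numerically, for $N=2,3$, that a small single-peak perturbation produces non-degenerate RWs, i.e., RWs with different eigenvalues. Later simulations reproduced their spectra \cite{CLA}. The available analytical predictions match the linear stage of MI to the tail of a breather. This was done for periodic \cite{GS} and localised \cite{TC} perturbations of the scalar NLSE, and recently for slowly modulated periodic perturbations of the Manakov system \cite{LMQ}. The last work, which is the closest to ours, gives approximate Akhmediev breathers of a prescribed period and tests them numerically. Rigorous results for the scalar NLSE include the long-time stage of MI \cite{BM} and the emergence of Peregrine waves at a semiclassical gradient catastrophe \cite{BT}. Vector catastrophes have been studied through dispersionless solutions and simulations \cite{ORS}. To our knowledge, the excitation reported in \cite{LCYA} has not been proved for any $N$.

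In this work, we give a proof for the initial conditions of \cite{LCYA}, with no corrections added to them, in the limit of a wide and weak hump. The local limits of the solution are \emph{exact rational} RWs. We find where and when they appear, and which eigenvalues they carry. The number of components is arbitrary, and the background amplitudes need not be equal.

This explains the threshold observed in \cite{LCYA} as a competition between growth rates. It also shows that one hump can excite any number of different RWs at once. Our theorem describes the first burst of RWs. It does not describe slower RWs that may appear much later.

\section{Model and fundamental vector RW}
The model is the focusing Manakov system \cite{Manakov} with $N\ge1$ components,
\begin{equation}\label{nls}
i\psi^{(j)}_t+\tfrac12\psi^{(j)}_{xx}+\Big(\sum_{l=1}^N|\psi^{(l)}|^2\Big)\psi^{(j)}=0 .
\end{equation}
Its plane waves are $\psi_0^{(j)}=a_j\exp\{i[\beta_jx+(A-\beta_j^2/2)t]\}$ with $A=\sum_ja_j^2$. We take all $a_j>0$ and all $\beta_j$ distinct. Define
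\begin{equation}
\lambda(\chi)=\chi-\sum_{j}\frac{a_j^2}{\chi+\beta_j}.
\end{equation}
The eigenvalues are the roots of $\lambda'(\chi)=0$. There are $2N$ of them and none is real, so $N$ eigenvalues $\chi_1,\dots,\chi_N$ lie in the upper half-plane.

Each eigenvalue $\chi=\chi_r+i\chi_i$ gives a RW $\psi_0^{(j)}R^{(j)}$, where \cite{LGZ,LCYA}
\begin{equation}\label{rw}
R^{(j)}(x,t;\chi)=1+\frac{2i(\chi_r+\beta_j)(x+\chi_rt)-2i\chi_i^2t-1}
{|\chi+\beta_j|^2\,[(x+\chi_rt)^2+\chi_i^2t^2+1/(4\chi_i^2)]}.
\end{equation}
The complex conjugate eigenvalue $\bar\chi$ gives the same RW.

\section{Eigenvalue analysis and regular backgrounds}\label{sec:eig}
Small perturbations of the plane wave proportional to $e^{-ik(x+\chi t)}$ obey the dispersion relation \cite{LZ}
\begin{equation}\label{disp}
1+\sum_j\frac{a_j^2}{d_j}=0,\qquad d_j=(\chi+\beta_j)^2-\frac{k^2}{4}.
\end{equation}
For $k\ne0$, this is the same as $\lambda(\chi+k/2)=\lambda(\chi-k/2)$. A simple eigenvalue $\chi_n$ continues to a root $\chi_n(k)$ that is analytic in $k^2$. For small $k>0$, its growth rate is
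\begin{equation}\label{gain}
\gamma_n(k)=k\im\chi_n(k)=h_nk-\mu_nk^3+O(k^5),\qquad
h_n=\im\chi_n,\quad \mu_n=\im\frac{\lambda'''(\chi_n)}{24\lambda''(\chi_n)}.
\end{equation}

Let $h=\max_nh_n$. We call the eigenvalues with $h_n=h$ \emph{leading} and number them $n=1,\dots,M$. We call the background \emph{regular} if
\begin{itemize}
\item[(i)] the $N$ eigenvalues are distinct;
\item[(ii)] $\mu_n>0$ for every leading eigenvalue;
\item[(iii)] $\im\chi<h$ for every root of (\ref{disp}) with real $k\ne0$.
\end{itemize}
Thus the gain per unit wavenumber must be largest for the longest waves. The scalar background is regular, since there $\im\chi(k)=\sqrt{a^2-k^2/4}$. We now give two vector families.

Consider first $N=2$ with $a_1=a_2=a$ and $\beta_1=-\beta_2=\beta>0$. By scaling, we may set $a=1$. Then
\begin{equation}
\chi^2=\beta^2-1+k^2/4\pm\sqrt\Delta,\qquad \Delta=1-4\beta^2+\beta^2k^2 .
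\end{equation}
Put $s=\beta^2-k^2/4$. When non-real roots exist, the largest imaginary part is given by
\begin{equation}\label{n2}
(\im\chi)^2=
\begin{cases}
\big[1-(\sqrt\Delta-2\beta^2)^2\big]/(4\beta^2), & \Delta\ge0,\\[2pt]
\big[\sqrt{s^2+2s}+s+1-2\beta^2\big]/2, & \Delta<0 .
\end{cases}
\end{equation}
For $\beta<1/2$, only the first line occurs and $M=1$. Conditions (ii) and (iii) hold exactly when $\sqrt{1-4\beta^2}>2\beta^2$. For $\beta=1/2$, the eigenvalues coincide. For $\beta>1/2$, we have $\chi_2=-\bar\chi_1$ and $M=2$. The second line of (\ref{n2}), in which $s>0$, has negative slope in $k^2$, while the first has the maximum $1/(4\beta^2)$. Regularity then means $h^2>1/(4\beta^2)$, or $16\beta^6-8\beta^4+4\beta^2>1$. The left-hand side increases with $\beta$. Restoring $a$, \emph{this background is regular if and only if}
\begin{equation}\label{thresholds}
\beta<\beta_-=a\sqrt{(\sqrt2-1)/2}\approx0.455a
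\qquad\text{or}\qquad \beta>\beta_+\approx0.569a ,
\end{equation}
where $\beta_+/a$ is the positive root of $16z^6-8z^4+4z^2=1$.

Next, let $N$ be arbitrary, $3/4\le a_j\le5/4$, and $|\beta_j-\beta_l|\ge\beta_*$ for $j\ne l$, with $\beta_*$ large. A root of (\ref{disp}) with $\im\chi\ge1/2$ has $|d_j|\ge|k|/4$ for all $j$, so $|k|\le4A$. Also, $|d_n|\le A$ for some $n$. All terms with $j\ne n$ in (\ref{disp}) are then $O(\beta_*^{-2})$, together with their derivatives. The implicit function theorem gives
\begin{equation}\label{sep}
\chi=\chi_n(k)=-\beta_n+i\sqrt{a_n^2-k^2/4}+O(\beta_*^{-2}),
\end{equation}
and this relation can be differentiated in $k^2$ and $a_j$. Hence $\im\chi_n(k)$ has negative slope in $k^2$, and \emph{all these backgrounds are regular}. Moreover, the map $(a_j)\mapsto(h_n)$ is $C^1$-close to the identity. We can therefore use $h_1,\dots,h_N$ as coordinates near the background with $h_1=\dots=h_N=1$, for which $M=N$.

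\section{Excitation by a single-peak perturbation}\label{sec:main}
As in \cite{LCYA}, we take
\begin{equation}\label{ic}
\psi^{(j)}(x,0)=\psi_0^{(j)}(x,0)\,[1+u_0(x)],\qquad
u_0=\epsilon\,\mathrm{sech}(x/x_0)\quad\text{or}\quad u_0=\epsilon\,e^{-x^2/x_0^2}.
\end{equation}
All limits refer to $x_0\to\infty$, with $\epsilon>0$ in the following ranges:
\begin{align}
&\text{sech:}&&\Lambda=\ln\frac1{\epsilon x_0^{4/3}},&&1\ll\Lambda\ll x_0,&&K=(\Lambda/x_0)^{1/3};\label{rs}\\
&\text{Gaussian:}&&\Lambda=\ln\frac1\epsilon,&&x_0\ll\Lambda\ll x_0^2,&&K=\sqrt\Lambda/x_0 .\label{rg}
\end{align}
Here $f\ll g$ means $f/g\to0$. Below, $f\asymp g$ means that $f/g$ stays between two positive constants. The range (\ref{rs}) contains every power law $\epsilon=x_0^{-\alpha}$ with $\alpha>4/3$. The small number $K$ is the scale of the amplified wavenumbers.

We write $f(x)=\int\hat f(k)e^{-ikx}dk$. For $k>0$, we have $0<\hat u_0\le e^{-g(k)}$, with asymptotic equality when $k\asymp K$. For the two profiles, respectively,
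\begin{equation}
g=\frac{\pi x_0k}{2}-\ln(\epsilon x_0),\qquad
g=\frac{x_0^2k^2}{4}-\ln\frac{\epsilon x_0}{2\sqrt\pi}.
\end{equation}
The hump excites the branch $n$ with amplitude $q_n(k)\hat u_0(k)$ (see Appendix \ref{app:small}), where
\begin{equation}\label{q}
q_n(k)=\frac{\sum_ja_j^2(\chi+\beta_j)/d_j}{k^2\sum_ja_j^2(\chi+\beta_j)/d_j^2}\bigg|_{\chi=\chi_n(k)} .
\end{equation}
At $k=0$, the upper sum has negative imaginary part and the lower sum equals $-\lambda''(\chi_n)/2\ne0$. Thus $|q_n|\asymp k^{-2}$, and every branch is excited.

For a leading branch, put $\Phi_n(k,t)=-ik\chi_n(k)t-g(k)$. Let $K_n(t)$ be the small positive wavenumber that maximises $\re\Phi_n$. At $k=K_n(t)$, define
\begin{equation}\label{amp}
D_n=-\partial_k^2\Phi_n,\qquad
x_n(t)=-t\re\partial_k[k\chi_n(k)],\qquad
\mathcal A_n(t)=|q_n|\sqrt{2\pi/|D_n|}\;e^{\re\Phi_n}.
\end{equation}
The burst time $T_n$ is defined by $\mathcal A_n(T_n)=1$, and we set $T_*=\min_{n\le M}T_n$. Appendix \ref{app:lin} shows that
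\begin{align}
&\text{sech:}&&K_n(T_n)\sim\Big(\frac{h\Lambda}{\pi\mu_nx_0}\Big)^{1/3},&&
T_n-\frac{\pi x_0}{2h}\sim\frac{3}{2h}\Big(\frac{\pi\mu_nx_0\Lambda^2}{h}\Big)^{1/3};\label{Ts}\\
&\text{Gaussian:}&&K_n(T_n)\sim\frac{2\sqrt\Lambda}{x_0},&&T_n\sim\frac{x_0\sqrt\Lambda}{h}.\label{Tg}
\end{align}
From now on, $K_n$ without an argument means $K_n(T_*)$. The linear wave packet of the branch $n$ is
\begin{equation}\label{Z}
Z_n(x,t)=\int_{K_n/2}^{2K_n}q_n(k)\,\hat u_0(k)\,e^{-ik[x+\chi_n(k)t]}\,dk .
\end{equation}
Near the burst, it has centre $x_n(t)$ and height $\mathcal A_n(t)$. Our main result says that \emph{the nonlinear problem produces a RW where a linear packet reaches the value $-1$}.

\medskip\noindent\textbf{Theorem.} \emph{Let the background be regular, let (\ref{rs}) or (\ref{rg}) hold, and fix $S>0$. For large $x_0$, the problem (\ref{nls}), (\ref{ic}) has a unique solution that is bounded with its $x$-derivatives for $0\le t\le T_*+S/K$. It has the following properties.}

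\emph{(a) Let $\chi_n$ be leading, with $T_n\le T_*+S/K$. Put $\alpha_n=\arg[-Z_n(x_n(T_n),T_n)]\in[0,2\pi)$. For each fixed integer $l$, there are points}
\begin{equation}\label{centre}
x_c=x_n(T_n)+\frac{\alpha_n+2\pi l+o(1)}{K_n},\qquad t_c=T_n+\frac{o(1)}{K}
\end{equation}
\emph{and real phases $\vartheta_j$ such that, uniformly for bounded $(x,t)$,}
\begin{equation}\label{limit}
\frac{\psi^{(j)}}{\psi_0^{(j)}}(x_c+x,\,t_c+t)-e^{i\vartheta_j}R^{(j)}(x,t;\chi_n)\to0,\qquad j=1,\dots,N .
\end{equation}

\emph{(b) Along any sequence of points with $0\le t\le T_*+S/K$ at which $|1+Z_1|,\dots,|1+Z_M|$ stay away from zero, $|\psi^{(j)}|\to a_j$. In particular, $|\psi^{(j)}|\to a_j$ uniformly for all $x$ and $0\le t\le T_*-S/K$.}
\medskip

So the amplitudes stay flat until the time $T_*$. Then each of the fastest branches produces a row of RWs near $x=-T_*\re\chi_n$. The spacing $2\pi/K_n$ within a row tends to infinity, so the RWs are well separated. Non-leading eigenvalues take no part in this burst.

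The proof is given in the Appendices. Its difficulty is that the solution must be followed on an unstable background, for a time much longer than $K^{-3}$, up to an amplitude of order one. We apply $M$ Darboux transformations at $t=0$, each chosen to nearly cancel one packet. The transformed solution remains small throughout the burst. Undoing the transformations then produces the RWs. The use of such transformations to reach a small solution is familiar from soliton stability theory \cite{MP}.

The theorem has two direct consequences. The first concerns the two-component family of Sec.~\ref{sec:eig}. \emph{For $\beta<\beta_-$, the first burst contains one type of RW. For $\beta>\beta_+$, it contains both non-degenerate types, on opposite sides of $x=0$.} Indeed, in the second case $\chi_2(k)=-\overline{\chi_1(k)}$ and $|q_2|=|q_1|$, so $T_1=T_2$. This agrees with the simulations of \cite{LCYA} for $\beta/a=0.3$, $0.6$ and $0.9$. The critical value $a/2$ of that work lies in the window $\beta_-<\beta<\beta_+$. There the gain per unit wavenumber peaks at a nonzero $k$, and the theorem does not apply.

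The second consequence is that \emph{for every $N$ and any sufficiently separated wavenumbers, the amplitudes $a_j$ can be chosen so that a sech hump in the range (\ref{rs}) excites all $N$ types of RW in the same burst}. The amplitudes depend on $x_0$ and $\epsilon$, and converge as $x_0\to\infty$.

To see this, use the coordinates $h_n$ introduced after Eq.~(\ref{sep}). Put $\sigma_0=\pi x_0/2$, define $T_0$ by $1-\sigma_0/T_0=K^2$, and consider the box $cK^2\le h_n-\sigma_0/T_0\le CK^2$, $n=1,\dots,N$. Take $c$ small and $C$ large. By Eq.~(\ref{lnA}) below, $\ln\mathcal A_n(T_0)$ is negative on the lower face for $h_n$ and positive on the upper face. The Poincar\'e--Miranda theorem gives a point of the box where $T_1=\dots=T_N=T_0$. The box shrinks to a regular background with $M=N$. The proof in the Appendices covers these varying backgrounds, so (a) holds for every $n$.

\section{Conclusions}
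We have proved that a single sech or Gaussian hump excites rational vector RWs on any regular background, for any number of components. Their eigenvalues are selected by the long-wave growth rates. Their positions and times follow from the linear formulas (\ref{amp}). A non-degenerate pair appears without any tuning for $N=2$ and $\beta>\beta_+$, and $N$ different RWs appear together on suitably tuned backgrounds.

The result is asymptotic, and gives no error bound at fixed values such as $\epsilon=0.01$, $x_0=6$ used in \cite{LCYA}. Later bursts also remain open. For example, the three-component family of \cite{LCYA} is regular for large $\beta$, but its three eigenvalues need not all be leading, and the theorem then accounts only for the earliest RWs.

\appendix
\section{Linear wave packets}\label{app:lin}
Below, $c$ and $C$ are positive constants independent of $x_0$, and $k_0$ is a small fixed wavenumber. In the sech case, the background may also vary as at the end of Sec.~\ref{sec:main}. The leading branches are then those of the limiting background.

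For the sech profile, consider times with $h_n-\sigma_0/t\asymp K^2$. Equation (\ref{gain}) gives $K_n(t)^2\sim(h_n-\sigma_0/t)/(3\mu_n)$ and $\re D_n\asymp|D_n|\asymp Kt$. Also $K^3t\asymp\Lambda$. It follows that
\begin{equation}\label{lnA}
\ln\mathcal A_n(t)=\frac{2t}{\sqrt{\mu_n}}\Big(\frac{h_n-\sigma_0/t}{3}\Big)^{3/2}-\Lambda+o(\Lambda).
\end{equation}
For the Gaussian, consider $t\asymp x_0\sqrt\Lambda$. Then $K_n(t)\sim2ht/x_0^2$, $D_n\sim x_0^2/2$, and $\ln\mathcal A_n=h^2t^2/x_0^2-\Lambda+o(\Lambda)$. In both cases $\partial_t\ln\mathcal A_n\sim hK_n(t)$. Hence $T_n$ exists, is unique in these time ranges, and satisfies (\ref{Ts}) or (\ref{Tg}) for a fixed background.

In both cases $\re\Phi_n$ is concave on $(0,k_0)$, $K^2|D_n|\asymp\Lambda\to\infty$, and $\partial_k^3\Phi_n=O(t)=o(|D_n|^{3/2})$. Laplace's method gives, for $t=T_*+O(1/K)$ and uniformly in $x$,
\begin{equation}\label{laplace}
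Z_n=q_n\sqrt{2\pi/D_n}\;e^{\Phi_n-ikx}\Big|_{k=K_n(t)}
\Big[e^{-(x-x_n(t))^2/(2D_n)}+o(1)\Big].
\end{equation}
Leading eigenvalues have different real parts, so $|x_n-x_m|\asymp t\gg|D_m|^{1/2}$ for $m\ne n$. Therefore $Z_n\to-1$ and $Z_m\to0$ at the points (\ref{centre}).

Put $T=T_*+(S+1)/K$, so that $\max_n\mathcal A_n(T)\asymp1$. We claim that there are numbers $b\asymp K^3$, $p=h+O(K^2)$ and $\delta\to0$ such that, for $n\le M$,
\begin{gather}
\gamma_n(k)\le b+pk\qquad(0<k\le k_0),\label{A1}\\
\int(1+|k|)(1+|k|/K)\,e^{(3b/4+p|k|)T}\,\hat u_0\,dk=o(K^2),\label{A2}\\
\int_0^{k_0}e^{\gamma_nT}\hat u_0\,dk=O(K^2),\qquad
\int_{0<k<k_0,\ |k-K_n|>\delta K}e^{\gamma_nT}\hat u_0\,dk=o(K^2).\label{A3}
\end{gather}
The bounds (\ref{A3}) follow from Laplace's method, from $|q_n|\asymp K^{-2}$, and from $K_n(T)-K_n=o(K)$.

For the sech profile, take $p=(\sigma_0-1/K)/T$, and let $b$ be the smallest number satisfying (\ref{A1}). Then $h_n-p\asymp K^2$, $b\asymp K^3$ and $bT\asymp\Lambda$. The relation $\max_n\mathcal A_n(T)\asymp1$ reads $\epsilon x_0Ke^{bT}\asymp K^2\sqrt\Lambda$. The integral in (\ref{A2}) is at most $C\epsilon x_0Ke^{3bT/4}\le CK^2\sqrt\Lambda\,e^{-bT/4}=o(K^2)$.

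For the Gaussian, analyticity lets us number the branches so that $\gamma_1\ge\gamma_n$ on $(0,k_0]$. Let $b+pk$ be the tangent to the concave function $\gamma_1$ at $K_1(T)$. Then (\ref{A1}) holds, $b\asymp K^3$, and $bT\asymp\Lambda^2/x_0^2\to\infty$. Furthermore,
\[
(b+pk)T-g(k)=\re\Phi_1(K_1(T),T)-x_0^2[k-K_1(T)]^2/4 .
\]
The integral in (\ref{A2}) is therefore at most $CK^2\mathcal A_1(T)e^{-bT/4}=o(K^2)$. This proves the claim.

By (\ref{A3}), $|Z_n|\le Ce^{-cK(T-t)}$ for all $t\le T$. Together with (\ref{laplace}), this shows that $|Z_n|$ stays below a constant smaller than $1$ for $t\le T_*-S/K$. The last sentence of the theorem thus follows from the first sentence of (b).

\section{Small solutions on the unstable background}\label{app:small}
Write $\psi^{(j)}=a_je^{r_j+i\Theta_j}$, $v_j=\partial_x\Theta_j-\beta_j$ and $X=(r,v)$. Equations (\ref{nls}) become
\begin{equation}\label{hydro}
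\begin{aligned}
&\partial_tr_j+\beta_j\partial_xr_j+\tfrac12\partial_xv_j=-v_j\partial_xr_j,\\
&\partial_tv_j+\beta_j\partial_xv_j-\tfrac12\partial_x^3r_j-2\sum_la_l^2\partial_xr_l
=\partial_x\Big[\tfrac12(\partial_xr_j)^2-\tfrac12v_j^2+\sum_la_l^2(e^{2r_l}-1-2r_l)\Big].
\end{aligned}
\end{equation}
The phases are recovered from $\partial_t\Theta_j=\sum_la_l^2e^{2r_l}+\frac12[\partial_x^2r_j+(\partial_xr_j)^2-(\beta_j+v_j)^2]$.

A linear mode $(k,\chi)$ of amplitude $z$ is
\begin{equation}\label{mode}
(r_j,v_j)=\frac{k^2z}{2d_j}\,\big(1,\,-2(\chi+\beta_j)\big)\,e^{-ik(x+\chi t)},
\end{equation}
where $\chi$ solves (\ref{disp}). The corresponding left eigenvector is the functional $\sum_ja_j^2[2(\chi+\beta_j)\hat r_j-\hat v_j]/d_j$. Applying it to $\hat r_j=\hat u_0$, $\hat v_j=0$ gives (\ref{q}).

Let $|\hat X|_k=(1+|k|)|\hat r|+|\hat v|$. For $|k|\le k_0$, condition (i) makes the $2N$ mode directions uniformly independent. Apart from the growing leading modes, they all have growth rates at most $(h-c)|k|$.

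For $|k|>k_0$, the norm $|\cdot|_k$ is equivalent to $|k|$ times the Euclidean norm of the perturbations of $\psi^{(j)}/\psi_0^{(j)}$ and their conjugates. In those variables, the generator is skew-Hermitian up to a constant matrix. This controls large $|k|$, and condition (iii) controls the remaining compact range.

Thus the linear propagator is bounded by $Ce^{G(k)t}$, where $G=\max_{n\le M}\gamma_n(|k|)$ for $|k|\le k_0$ and $G=(h-c)|k|$ otherwise. We have $G\le b+p|k|$ and
\begin{equation}\label{gap}
\tfrac32b+p|k|-G(k)\ge cK^2(K+|k|).
\end{equation}
For $|k|\le CK$, this follows from (\ref{A1}). For $CK<|k|\le k_0$ with $C$ large, it follows from $\gamma_n(k)\le hk-ck^3$. For $|k|>k_0$, it follows from $p-h\to0$.

We use the norms
\[
\|f\|_\sigma=\int(1+|k|/K)\,e^{\sigma|k|}|\hat f|\,dk,\qquad\sigma\ge0 .
\]
They are invariant under conjugation and satisfy $\|f_1f_2\|_\sigma\le\|f_1\|_\sigma\|f_2\|_\sigma$. We define $\|X\|_\sigma$ in the same way, with $|\hat X|_k$ in place of $|\hat f|$. For functions of time, we use a norm of the type employed for vortex sheets in \cite{DR}:
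\[
\tn{X}=\int(1+|k|/K)\sup_{0\le t\le T}e^{(3b/4+p|k|)(T-t)}|\hat X(k,t)|_k\,dk .
\]

\noindent\textbf{Lemma 1.} \emph{Suppose that the linear evolution $X^{\rm lin}$ of the initial data satisfies $\tn{X^{\rm lin}}\le\kappa K^2$, with $\kappa$ sufficiently small. Then (\ref{hydro}) has a solution on $[0,T]$ with $\tn{X-X^{\rm lin}}\le C\kappa^2K^2$.}

\emph{Proof.} Include the factor $1+|k|$ in the first equation of (\ref{hydro}). Every term on the right is then a product of at least two of the quantities $r$, $\partial_xr$, $v$, with one further derivative on one factor. That derivative contributes $|k|\le K(1+|k|/K)$. Hence the right-hand side is bounded in $|\cdot|_k$ by
\[
e^{-(3b/2+p|k|)(T-t)}F(k),\qquad\text{where}\quad\int F\,dk\le CK\tn X^2 .
\]
By (\ref{gap}), its Duhamel integral obeys the same bound with $F$ replaced by $CF/[K^2(K+|k|)]$. The norm $\tn{\cdot}$ of this integral is therefore at most $CK^{-2}\tn X^2$. Differences are estimated in the same way, and the contraction principle applies. $\square$

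For $t<T$, all $x$-derivatives of this solution are bounded, because of the exponential weight.

Solutions of (\ref{nls}) that are bounded with their first $x$-derivatives are unique. Indeed, let $d$ be the difference of two such solutions with the same data, and let $E=\int|d|^2e^{-|x|/L}dx$. Integration by parts gives $E'\le CE+L^{-2}\int|d_x|^2e^{-|x|/L}dx\le CE+C/L$. Gronwall's inequality and the limit $L\to\infty$ give $d=0$.

\section{Darboux transformation near an eigenvalue}\label{app:dt}
The Lax pair for $\Psi=(\Psi_0,\dots,\Psi_N)^{\mathsf T}$ is
\begin{equation}\label{lax}
-i\Psi_x=(\lambda I_0+Q)\Psi,\qquad
-i\Psi_t=\tfrac12\big[\lambda^2I_0+\lambda Q-J(Q^2+iQ_x)\big]\Psi,\qquad
Q=\begin{pmatrix}0&\psi^\dagger\\ \psi&0\end{pmatrix},
\end{equation}
with $I_0=\mathrm{diag}(1,0,\dots,0)$ and $J=2I_0-I$. Put $P=\Psi\Psi^\dagger/|\Psi|^2$. The Darboux transformation \cite{LGZ,LCYA} gives a new solution $\tilde\psi$, and maps eigenfunctions at another spectral value $\lambda_*$ by the matrix $\mathcal T$:
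\begin{equation}\label{dt}
\tilde\psi^{(j)}=\psi^{(j)}+(\bar\lambda-\lambda)P_{j0},\qquad
\mathcal T(\lambda_*)=I+\frac{\bar\lambda-\lambda}{\lambda_*-\bar\lambda}P .
\end{equation}
The residue of $\mathcal T$ shows that $\Psi/|\Psi|^2$ is an eigenfunction of $\tilde\psi$ at $\bar\lambda$. The transformation built on it returns $\psi$. Differentiating $P_{jj}$ with the help of (\ref{lax}) gives
\begin{equation}\label{dens}
|\tilde\psi^{(j)}|^2-|\psi^{(j)}|^2=2\im\lambda\;\partial_xP_{jj}.
\end{equation}
These facts also hold at a fixed time, for the $x$-equation alone.

From now on, we remove the factor $e^{i\Theta_j}$ from $\Psi_j$. Then
\begin{equation}\label{gauge}
-i\Psi_x=(H+H_1)\Psi,\qquad -i\Psi_t=(\tfrac12H^2-A+V_1)\Psi,\qquad
H=\begin{pmatrix}\lambda&a^{\mathsf T}\\ a&-\mathrm{diag}(\beta_j)\end{pmatrix}.
\end{equation}
For small $X$, we have $\|H_1\|_\sigma\le C\|X\|_\sigma$ and $|V_1|\le C\|X\|_0$. The eigenvalues of $H$ solve $\lambda(\chi)=\lambda$, and its eigenvectors are $\bm\phi(\chi)=(1,a_j/(\chi+\beta_j))^{\mathsf T}$.

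Choose $\theta\to0$ so slowly that $\delta=o(\theta)$ and that the $o(K^2)$ terms in (\ref{A2}) and (\ref{A3}) are $o(\theta^{2M+1}K^2)$. For a leading branch, set
\begin{equation}
\tilde K=K_n(1+i\theta),\qquad \eta=\chi_n(\tilde K)-\tilde K/2,\qquad \eta'=\eta+\tilde K,\qquad
\lambda_n=\lambda(\eta)=\lambda(\eta').
\end{equation}
No point $\chi\ne\chi_n$ with $\im\chi=h$ satisfies $\lambda(\chi)=\lambda(\chi_n)$ on a regular background. Otherwise the midpoint of $\chi$ and $\chi_n$ would violate (iii). Hence the $\lambda_n$ have distinct limits. For the same reason, the other $N-1$ eigenvalues of $H$ at $\lambda_n$ have imaginary parts bounded away from $\im\eta$.

Write $\Psi=c_0\bm\phi(\eta)+c_1\bm\phi(\eta')+y$. Here $y$ lies in the spectral subspace of those other eigenvalues, on which $H$ acts as a matrix $B$. The vectors $\bm\phi(\eta)$ and $[\bm\phi(\eta')-\bm\phi(\eta)]/\tilde K$ have independent limits. Therefore
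\begin{equation}\label{coords}
-i\partial_xc_0=\eta c_0+K^{-1}\ell_0H_1\Psi,\qquad
-i\partial_xc_1=\eta'c_1+K^{-1}\ell_1H_1\Psi,\qquad
-i\partial_xy=By+\Pi H_1\Psi,
\end{equation}
with bounded functionals $\ell_0,\ell_1$ and a bounded projector $\Pi$. Everything in this Appendix also holds with $\bar\lambda_n,\bar\eta,\bar\eta'$ in place of $\lambda_n,\eta,\eta'$. The superscript ``lin'' denotes the part linear in $X$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\varrho=\|X\|_\sigma$, and let $\nu=\varrho/(\theta K^2)$ be sufficiently small. Then (\ref{coords}) has a solution with $\ln|\Psi|=-x\im\eta+o(|x|)$ as $|x|\to\infty$, for which $\zeta=c_1/c_0$ and $Y=y/c_0$ satisfy}
\begin{equation}\label{zeta}
\|\zeta\|_\sigma\le C\nu,\qquad\|Y\|_\sigma\le C\varrho,\qquad
\|\zeta-\zeta^{\rm lin}\|_\sigma\le C\nu(\|\zeta\|_\sigma+\varrho).
\end{equation}
\emph{The transformation (\ref{dt}) built on it gives $\|\tilde X-\mathcal R_nX\|_\sigma\le CK^2\nu^2$, where $\mathcal R_n$ is a matrix Fourier multiplier of size $O(1/\theta)$.}

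\emph{Proof.} With $\bm w=\bm\phi(\eta)+\zeta\bm\phi(\eta')+Y$, the ratios must solve
\begin{equation}\label{ric}
(-i\partial_x-\tilde K)\zeta=K^{-1}(\ell_1-\zeta\ell_0)H_1\bm w,\qquad
(-i\partial_x-B+\eta)Y=(\Pi-K^{-1}Y\ell_0)H_1\bm w .
\end{equation}
The operators on the left have inverses of norm $O(1/(\theta K))$ and $O(1)$. So (\ref{ric}) defines a contraction with constant $O(\nu)$. This gives (\ref{zeta}), and also $\|Y-Y^{\rm lin}\|_\sigma\le C\varrho\nu$. Since $H_1\to0$ as $|x|\to\infty$, the first equation of (\ref{coords}) gives the stated behaviour of $|\Psi|$.

By (\ref{ric}), $\|\zeta_x\|_\sigma\le CK\nu$ and $\|Y_x\|_\sigma\le C\varrho$. Their nonlinear parts obey the same bounds with an extra factor $\nu$. The ratios $m_j=\Psi_j/(a_j\Psi_0)$ satisfy
\begin{equation}\label{m}
m_j-\frac1{\eta+\beta_j}=\frac{1}{1+\zeta+Y_0}
\Big[-\frac{\tilde K\zeta}{(\eta+\beta_j)(\eta'+\beta_j)}+\frac{Y_j}{a_j}-\frac{Y_0}{\eta+\beta_j}\Big].
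\end{equation}
Thus $m$ differs from a constant by $O(K\nu)$, and $m_x=O(K^2\nu)$, with nonlinear part $O(K^2\nu^2)$.

The quotient $\tilde\psi^{(j)}/\psi^{(j)}$ is an analytic function of $r,m,\bar m$. At $X=0$, it has the unimodular value $(\bar\eta+\beta_j)/(\eta+\beta_j)$. Its logarithmic derivative gives $\partial_x\tilde r-\partial_xr$ and $\tilde v-v$. Equation (\ref{dens}) gives $e^{2\tilde r}-e^{2r}$. Each of these is a sum of analytic functions of $r,m,\bar m$ multiplied by $r_x$, $m_x$ or $\bar m_x$. So the linear part of $\tilde X$ is $O(K^2\nu)=O(\varrho/\theta)$, and the rest is $O(K^2\nu^2)$. $\square$

\medskip
We call a solution of (\ref{coords}) \emph{admissible} if $|\Psi|e^{x\im\eta}=O(e^{s|x|})$ for every $s>0$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\Psi$ be admissible and $\varrho=\|X\|_0=o(K)$. Then $|y|\le C\varrho(|c_0|+|c_1|)$ at every point. If $\nu$ is sufficiently small, $\Psi$ is a multiple of the solution in Lemma 2.}

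\emph{Proof.} Multiply $\Psi$ by $e^{-i\eta x}$ and fix a point $x'$. Put $[f]=\sup_xe^{-s|x-x'|}|f(x)|$, which is finite for all components.

First let $s$ be a small constant. The Green function of $-i\partial_x-B+\eta$ decays exponentially, and admissibility excludes homogeneous solutions. Hence $[y]\le C\varrho([c_0]+[c_1]+[y])$. Integrating the first two equations of (\ref{coords}) from $x'$ gives
\[
[c_0]+[c_1]\le C(|c_0(x')|+|c_1(x')|)+C(\varrho/K)([c_0]+[c_1]+[y]).
\]
These two inequalities prove the first claim.

Now take $s=\theta K_n/2$, and use the Green function for $c_1$ as well. It decays at the rate $\theta K_n$. We obtain $[c_1]+[y]\le C\nu[c_0]$ and $[c_0]\le C|c_0(x')|$. So an admissible solution with $c_0(x')=0$ vanishes, and the admissible solutions form a one-dimensional space. $\square$

\medskip
It remains to compute $\mathcal R_n$ on a mode (\ref{mode}) with $0<|k|\le k_0$. Let $U_j=\psi^{(j)}/\psi_0^{(j)}$, $f_j=m_jU_j/|U_j|$ and $\mathcal N=1+\sum_ja_j^2|f_j|^2$. Equations (\ref{lax}) and (\ref{dt}) give
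\begin{equation}\label{f}
\begin{gathered}
-i\partial_xf_j+(\omega+\beta_j)f_j=U_j,\qquad \omega=\lambda+\sum_la_l^2\bar U_lf_l,\\
\partial_x\mathcal N=2\mathcal N\im\omega-2\im\lambda,\qquad
\tilde U_j=U_j-2i\im\lambda\;f_j/\mathcal N .
\end{gathered}
\end{equation}
On the background, $\omega=\eta$, $f_j=1/(\eta+\beta_j)$ and $\mathcal N=\im\lambda/\im\eta$. Put $\chi_\pm=\chi\pm k/2$. Omitting the exponential factor, the mode has $U_j^{\rm lin}=kz/(\chi_-+\beta_j)$ and $\bar U_j^{\rm lin}=-kz/(\chi_++\beta_j)$. The linearised first line of (\ref{f}) is solved by
\begin{equation}\label{df}
\omega^{\rm lin}=-\frac{k^2z}{\eta-\chi_+},\qquad
f_j^{\rm lin}=\frac{kz}{\eta-\chi_+}\Big(\frac1{\chi_-+\beta_j}-\frac1{\eta+\beta_j}\Big).
\end{equation}
This is checked by substitution, using $\lambda(\chi_+)=\lambda(\chi_-)$ and
\[
\sum_j\frac{a_j^2}{(\chi_\pm+\beta_j)(\eta+\beta_j)}=\frac{\lambda(\eta)-\lambda(\chi_\pm)}{\eta-\chi_\pm}-1 .
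\]
In the same way, $\bar\omega^{\rm lin}=-k^2z/(\bar\eta-\chi_-)$. The second line of (\ref{f}) then gives $\mathcal N^{\rm lin}/\mathcal N=-k^2z/[(\eta-\chi_+)(\bar\eta-\chi_-)]$ and
\begin{equation}\label{filter}
\tilde U_j^{\rm lin}=\frac{\bar\eta+\beta_j}{\eta+\beta_j}\,\mathcal R_n(k,\chi)\,U_j^{\rm lin},\qquad
\mathcal R_n(k,\chi)=\frac{(\eta-\chi_-)(\bar\eta-\chi_+)}{(\eta-\chi_+)(\bar\eta-\chi_-)} .
\end{equation}
The first factor is the phase of the new background. The conjugate component gives the same $\mathcal R_n(k,\chi)$. So the transformation multiplies the mode amplitude $z$ by $\mathcal R_n(k,\chi)$.

On the packet of the branch $n$, where $\chi=\chi_n(k)$ and $|k-K_n|\le\delta K$, we have $|\eta-\chi_-|\le C\theta K$ and $|\eta-\chi_+|\asymp K$. Thus $\mathcal R_n=O(\theta)$ there. On the other packets, $\mathcal R_n=1+O(K)$.

\section{Proof of the theorem}
\emph{Step 1: a small seed solution.} The data (\ref{ic}) have $r_j=\ln(1+u_0)$ and $v_j=0$. By (\ref{A2}),
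\[
\varrho_0:=\|X(0)\|_{pT}=o(\theta^{2M+1}K^2)\,e^{-3bT/4}.
\]
At $t=0$, apply Lemma 2 with $\sigma=pT$ at $\lambda_1,\dots,\lambda_M$ in succession, in any order. We call the result the seed. Its data equal $\mathcal R_M\cdots\mathcal R_1$ applied to $(r_j,v_j)=(u_0,0)$, up to an error of norm $C\theta^{-2M}\varrho_0^2/K^2$.

Consider the linear evolution of these data. Since $G\le b+p|k|$, the error contributes at most $Ce^{bT}\theta^{-2M}\varrho_0^2/K^2=o(\theta K^2)$ to $\tn{X^{\rm lin}}$. A mode with growth rate $\gamma$ enters this norm with the weight $\max\{e^{(3b/4+p|k|)T},e^{\gamma T}\}$. Hence (\ref{A2}) and (\ref{A3}) show that everything outside the packets $|k-K_n|\le\delta K$ and their conjugates also contributes $o(\theta K^2)$. The packets contribute $O(\theta K^2)$, by (\ref{filter}).

Lemma 1 now gives a seed solution on $[0,T]$. It equals the sum of the filtered linear packets, up to an error $o(\theta K^2)$ in $\|\cdot\|_0$, uniformly in time. In particular,
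\begin{equation}\label{seed}
\|X(t)\|_0\le\theta K^2\big[Ce^{-cK(T-t)}+o(1)\big].
\end{equation}

\emph{Step 2: reconstruction.} Each transformation in Step 1 is undone by the eigenfunction $\Psi/|\Psi|^2$ at $\bar\lambda_n$, which is admissible for $\bar\eta$. The $\lambda_n$ are distinct, so the relevant matrices $\mathcal T$ are bounded with bounded inverses. They carry these eigenfunctions to admissible eigenfunctions $\Psi^{[n]}$ of the seed at $t=0$.

Continue each $\Psi^{[n]}$ in time by (\ref{lax}). It stays admissible, because the coefficients of the $t$-equation are bounded. The $M$-fold Darboux transformation of the seed by $\Psi^{[1]},\dots,\Psi^{[M]}$ solves (\ref{nls}) with the data (\ref{ic}). It is bounded with its $x$-derivatives on compact subintervals of $[0,T)$, since the projectors $P$ are. This proves existence. By uniqueness, the solution does not depend on the order chosen in Step 1.

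\emph{Step 3: the eigenfunctions recover the packets.} Let $\zeta_n=c_1/c_0$ for $\Psi^{[n]}$. We show that
\begin{equation}\label{key}
\zeta_n-\bar Z_n\to0\quad\text{uniformly for all }x\text{ and }0\le t<T .
\end{equation}
Fix a large constant $L$, and put $t_L=T-L/K$. For $t\le t_L$, Eq.~(\ref{seed}) gives $\nu\le Ce^{-cL}+o(1)$. By Lemma 3, $\Psi^{[n]}$ is then the solution of Lemma 2 with $\sigma=0$.

We compute $\zeta_n^{\rm lin}$. The error $o(\theta K^2)$ in the seed contributes $o(1)$. For the packets, use (\ref{m}) and (\ref{df}) with $\eta$ replaced by $\bar\eta$. The filtered amplitudes $\tilde z$ have integral $\int|\tilde z|\,dk=O(\theta)$. Hence $m^{\rm lin}-f^{\rm lin}=O(\theta K)$, while $Y^{\rm lin}=O(\theta K^2)$. After division by $K$, both are negligible in (\ref{m}). The same is true of $f^{\rm lin}$ for every packet on which $\bar\eta-\chi_+$ stays away from zero.

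This leaves only the conjugate of the packet $n$, with wavenumber $-k$ and root $\overline{\chi_n(k)}$. Let $z=q_n\hat u_0$ and $\chi_\pm=\chi_n(k)\pm k/2$. By (\ref{df}) and (\ref{filter}), the complex conjugate of its contribution to $f_j^{\rm lin}$ is
\[
-\frac{k\tilde z\,(\eta-\chi_+)}{(\eta-\chi_-)(\chi_++\beta_j)(\eta+\beta_j)}
=-\frac{kz\,[1+O(K)]}{(\chi_++\beta_j)(\eta+\beta_j)} .
\]
The small denominator has cancelled the small factor of the filter. Since $k/\tilde K\to1$, comparison with (\ref{m}) gives $\|\zeta_n^{\rm lin}-\bar Z_n\|_0\to0$. By (\ref{zeta}),
\begin{equation}\label{early}
\|\zeta_n-\bar Z_n\|_0\le Ce^{-cL}\|Z_n\|_0+o(1)\qquad(t\le t_L).
\end{equation}

For $t_L\le t<T$, use the $t$-equation in (\ref{gauge}) at fixed $x$. By (\ref{seed}) and the first claim of Lemma 3, $c_0$ and $c_1$ evolve with the frequencies $\bar\eta^2/2-A$ and $\bar\eta'^2/2-A$, up to terms $O(\theta K)(|c_0|+|c_1|)$. Over the time $L/K$, these terms have a relative effect $o(1)$. So $c_0\ne0$, and
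\[
\zeta_n(x,t)=\zeta_n(x,t_L)\,e^{iK_n\bar\chi_n(t-t_L)}+o(1).
\]
By (\ref{A3}), $\bar Z_n$ satisfies the same relation, and $\|Z_n(t_L)\|_0\le Ce^{-h_nK_nL/K}+o(1)$. This last factor compensates the growth from $t_L$ to $T$. Thus (\ref{early}) gives $\limsup\sup|\zeta_n-\bar Z_n|\le Ce^{-cL}$, with $C$ independent of $L$. Letting $L\to\infty$ proves (\ref{key}).

\emph{Step 4: local limits.} Take any sequence of base points. On bounded neighbourhoods of them, $H_1$ and $V_1$ tend to zero. The seed tends to the plane wave, up to constant phases. By Lemma 3 and (\ref{key}), at the base point
\begin{equation}\label{dir}
\Psi^{[n]}\propto(1+\zeta_n)\bm\phi(\bar\eta)+\zeta_n\big[\bm\phi(\bar\eta')-\bm\phi(\bar\eta)\big]+O(\theta K^2).
\end{equation}
Whenever these directions converge, the normalised eigenfunctions converge locally uniformly to those of the plane wave. The Darboux formulas are continuous in them, because the $\lambda_n$ have distinct non-real limits.

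If $|1+Z_n|$ stays away from zero, the direction (\ref{dir}) tends to $\bm\phi(\bar\chi_n)$. The limiting transformation multiplies each component of the plane wave by a unimodular constant. In the gauge (\ref{gauge}), its matrix $\mathcal T$ is constant. It therefore maps eigenvectors of $H$ to eigenvectors, and Jordan chains to Jordan chains. If all $M$ transformations are of this kind, then $|\psi^{(j)}|\to a_j$. This proves (b).

For (a), start from the point (\ref{centre}) with the $o(1)$ terms omitted, and shift it by $(\xi,\tau)/K_n$. By (\ref{laplace}), (\ref{A3}) and (\ref{key}),
\[
1+\bar\zeta_n\to1-e^{-i(\xi+\chi_n\tau)},\qquad \zeta_m\to0\quad(m\ne n),
\]
uniformly for small $(\xi,\tau)$. Since $\im\chi_n\ne0$, the limit has a non-degenerate zero at the origin. By the invariance of the topological degree, $1+\zeta_n$ vanishes at a point with $(\xi,\tau)=o(1)$. Take that as the base point. The direction (\ref{dir}) then tends to the Jordan vector $\partial_\chi\bm\phi(\bar\chi_n)$.

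Choose the order in Step 1 so that the branch $n$ is restored last. In the limit, the preceding $M-1$ transformations only change constant phases. The last one acts on a plane wave with the eigenfunction
\[
(\partial_\chi+\text{const})\big[\bm\phi(\chi)e^{i\chi x+i(\chi^2/2-A)t}\big]\Big|_{\chi=\bar\chi_n}.
\]
A bounded shift of $(x,t)$ changes the constant to any prescribed value, because $x+\bar\chi_nt$ ranges over the complex plane. This is the eigenfunction for which (\ref{dt}) gives the RW (\ref{rw}), up to such a shift and constant phases \cite{LGZ,LCYA}. The shift is $o(1/K)$, so it is absorbed in (\ref{centre}). This proves (\ref{limit}) and completes the proof of the theorem.

\end{document}
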